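\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniform doubling without nilprogressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breuillard and Tointon that a Cayley graph which is doubling at one large scale is uniformly doubling from that scale on. Like the original proof, it starts from the simple form of the Breuillard--Green--Tao theorem. Everything else is proved from scratch, with no nilprogressions and no further Freiman-type theorem: we push coverings of balls forward from virtually nilpotent groups that depend only on the doubling constant. The same covering argument shortens the proof of Breuillard and Tointon's structure theorem for finite groups of large diameter.
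\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a finite subset of a group. We call $S$ \emph{symmetric} if $1\in S$ and $S=S^{-1}$. The set $S^n$ of products of $n$ elements of $S$ is then the $n$-ball in the word metric on $G=\langle S\rangle$. If $G$ is finite, its \emph{diameter} is the least radius at which the ball fills $G$.

Gromov \cite{gromov} proved that a polynomial bound on $|S^n|$ makes $G$ virtually nilpotent. Breuillard, Green and Tao \cite{bgt} reached the same conclusion from a bound on $|S^{2n}|/|S^n|$ at a single large $n$. Breuillard and Tointon then showed that such a bound also controls all larger balls, with constants that depend on neither $G$ nor $S$. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Persistence of doubling {\cite[Theorem 1.1]{bt}}]\label{thm:main}
To each $K\ge1$ there correspond $n_0(K)\in\N$ and $\theta(K)\ge1$ with the following property. Let $S$ be a finite symmetric subset of a group, and suppose that
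\begin{equation}\label{eq:doubling}
|S^{2n}|\le K|S^n|
\end{equation}
for some $n\ge n_0(K)$. Then $|S^{cm}|\le\theta(K)^c|S^m|$ for all integers $m\ge n$ and $c\ge1$.
\end{theorem}

The statement in \cite{bt} has the stronger hypothesis $|S^{2n+1}|\le K|S^n|$. Tessera and Tointon \cite{tt.tripling} later showed that \eqref{eq:doubling} is enough.

The proof in \cite{bt} has three steps. The first bounds $|S^{5n}|/|S^n|$, using a lemma of Petridis. The second applies the structure theorem of \cite{bgt} to reduce to a nilpotent group. The third, which is by far the longest, treats nilpotent groups by combining Tointon's Freiman-type theorem \cite{tointon} with a study of powers and dilates of several kinds of nilprogression. Tao's independent proof \cite{tao.growth} and the later work of Tessera and Tointon \cite{tt.proper,tt.balls} also go through progressions, and extract much finer information from them.

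We keep the structure theorem, in the same form as in \cite{bt} (Theorem \ref{thm:bgt} below). It is the only result that our proof of Theorem \ref{thm:main} quotes, and it is applied once, at the initial scale. The third step is replaced by the following observation. If $B^2\subset XB$ with $X\subset B^3$ of bounded size, then
\[
X^j\subset B^{3j}\qquad\text{and}\qquad B^j\subset X^jB,
\]
so it suffices to cover a large power of $X$ by a few translates of a smaller one. Coverings are preserved by homomorphisms. We may therefore find them in a universal virtually nilpotent group on $|X|$ generators. That group and its generators are fixed in advance, so uniformity is automatic. All we need to know about it is a crude polynomial upper bound on its growth.

The closest precedent is due to Sanders \cite[Appendix A]{sanders}. He combines Ruzsa's covering argument with the growth of free nilpotent groups to bound $|A^j|/|A|$ polynomially in $j$ when $A$ has small tripling in a finite nilpotent group. Transferring coverings instead of cardinalities is what yields doubling at every scale. Lifting to a free nilpotent group is also the idea behind the recent proof by Eldredge, Gordina and Saloff-Coste \cite{egs} that nilpotent Lie groups are uniformly doubling.

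We shorten the first step as well. Lemma \ref{lem:tripling} derives $|S^{3n}|\le\exp(O(K\log 2K))|S^n|$ from \eqref{eq:doubling} once $n\ge8\lceil K\rceil$. The bound in \cite{tt.tripling} is $\exp(\exp(O(K^2)))$, for $n\ge2K^2$.

\bigskip

Nilprogressions also appear in the proof of the second main result of \cite{bt}, and the set $X$ can take their place there too. The \emph{rank} of a group is the least size of a generating set.

\begin{theorem}[Finite groups of large diameter {\cite[Theorem 1.3]{bt}}]\label{thm:flat}
Fix $\eps>0$ and $\beta>\frac12$. Suppose that a finite group $G$ has diameter $\gamma\ge(|G|/|S|)^\eps$ with respect to a symmetric generating set $S$. Then there are normal subgroups $H\le\Gamma$ of $G$ such that $H\subset S^{O_{\eps,\beta}(\gamma^\beta)}$, the index of $\Gamma$ is $O_{\eps,\beta}(1)$, and $\Gamma/H$ is abelian of rank $O_{\eps,\beta}(1)$.
\end{theorem}

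\begin{remark*}
Our constants are computable from the constant in Theorem \ref{thm:bgt}, for which \cite{bgt} gives no bound. Effective versions of the structure theorem have recently been announced (see \cite{jt} and the work of Gupta cited there). We do not use them.
\end{remark*}

In Section \ref{sec:approx} we reduce Theorem \ref{thm:main} to a statement about powers of approximate groups, which we prove in Section \ref{sec:universal}. Section \ref{sec:flat} contains the proof of Theorem \ref{thm:flat}.

\section{Approximate groups}\label{sec:approx}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and set $[x_1,\ldots,x_i]=[[x_1,\ldots,x_{i-1}],x_i]$. The lower central series of a group $\Gamma$ is given by $C^1(\Gamma)=\Gamma$ and $C^{i+1}(\Gamma)=[C^i(\Gamma),\Gamma]$.

\begin{definition}[Approximate group \cite{tao.product}]
A finite symmetric subset $B$ of a group is an \emph{$r$-approximate group} if $B^2\subset XB$ for some set $X$ with $|X|\le r$.
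\end{definition}

Discarding those $x\in X$ for which $xB$ misses $B^2$, and then iterating, we may always assume that
\begin{equation}\label{eq:X}
X\subset B^3\qquad\text{and}\qquad B^j\subset B^{j+1}\subset X^jB\quad(j\in\N).
\end{equation}
In particular $|B^j|\le r^j|B|$. We need three standard facts.

\begin{lemma}\label{lem:basic}
Let $A$ be a finite symmetric subset of a group $G$.
\begin{enumerate}
\item\label{it:ruzsa} \textup{(Ruzsa covering \cite{ruzsa})} For each finite $E\subset G$ there is a set $Y$ with $|Y|\le|EA|/|A|$ and $E\subset YA^2$.
\item\label{it:nearby} If $A^l$ is an $r$-approximate group and $l\le m\le cl$, where $c,l,m\in\N$, then $A^m$ is an $r^c$-approximate group.
\item\label{it:cosets} If $A$ generates $G$ and $A^k$ meets at most $k$ left cosets of a subgroup $\Gamma$, then $G=A^k\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{it:ruzsa}, take $Y\subset E$ maximal with the sets $yA$ disjoint; every $eA$ with $e\in E$ then meets $YA$. For \eqref{it:nearby}, apply \eqref{eq:X} to $A^l$ to get $A^{2m}\subset A^{(c+1)l}A^{m-l}\subset X^cA^m$. For \eqref{it:cosets}, two consecutive terms of the chain $\Gamma\subset A\Gamma\subset\cdots\subset A^k\Gamma$ coincide. That term is invariant under left multiplication by $A$, so it is $G$.
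\end{proof}

Here is the result that we quote. The definition in \cite{bgt} asks for $X$ to be symmetric, which costs at most a factor of $2$ in $r$.

\begin{theorem}[Breuillard--Green--Tao {\cite[Theorem 1.6]{bgt}}]\label{thm:bgt}
For each $r\ge1$ there is $k=k(r)\in\N$ such that the following holds. If $B$ is an $r$-approximate group in a group $G$, then there are subgroups $H\lhd\Gamma\le G$ such that $H\subset B^4$, the quotient $\Gamma/H$ is nilpotent of rank and step at most $k$, and $B$ meets at most $k$ left cosets of $\Gamma$.
\end{theorem}

The passage to larger scales is the content of the next theorem, which is proved in Section \ref{sec:universal}. It contains the nilpotent case \cite[Theorem 2.8]{bt}.

\begin{theorem}[Powers of approximate groups]\label{thm:powers}
Let $r,k\in\N$, and let $B$ be an $r$-approximate group in a group $G$. Suppose that some subgroup $\Gamma\le G$ satisfies
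\begin{equation}\label{eq:hyp}
[G:\Gamma]\le k\qquad\text{and}\qquad C^{k+1}(\Gamma)\subset B^4.
\end{equation}
Then $B^m$ is an $O_{r,k}(1)$-approximate group for every $m\in\N$.
\end{theorem}

To apply these theorems we must get an approximate group from \eqref{eq:doubling}. In the next proof, the set $V$ and the estimate for its powers are Tao's \cite[Proposition 4.5]{tao.product}. The plan of placing $S^n$ inside the product of a ball of bounded radius and a set of controlled growth comes from \cite{tt.tripling}; compare also \cite[Lemma 2.10]{bt}. We carry it out by looking at a shortest path.

\begin{lemma}[Scales near $n$]\label{lem:tripling}
Let $K\in\N$ and put $L=(2K^2)^{8K}$. If a finite symmetric set $S$ satisfies \eqref{eq:doubling} with $n\ge8K$, then $|S^{cn}|\le L^c|S^n|$ for all $c\in\N$.
\end{lemma}

\begin{proof}
Put $A=S^n$ and $V=\{v:|A\cap vA|\ge|A|/(2K)\}$. This is a symmetric subset of $A^2$. Let $E$ be a finite set. An element $eva$ of $EVA$ factors as $(ex)(x^{-1}va)\in(EA)(A^2)$ for every $x\in A\cap vA$. Counting factorisations gives $|EVA||A|/(2K)\le|EA||A^2|$, so $|EVA|\le2K^2|EA|$. By induction,
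\begin{equation}\label{eq:V}
|AV^jA|\le(2K^2)^jK|A|\qquad(j\ge0).
\end{equation}

Make $A$ into a graph by joining distinct $a,b$ when $b\in SaV$, which is a symmetric relation. The graph is connected, because any element of $S^n$ can be reached from $1$ within $S^n$ by left multiplications by elements of $S$. If distinct $a,b$ are not adjacent then $a^{-1}b\notin V$, so $|aA\cap bA|<|A|/(2K)$. There cannot be $2K$ pairwise non-adjacent vertices, as inclusion--exclusion would then give
\[
|A^2|\ge2K|A|-\binom{2K}{2}\frac{|A|}{2K}>K|A|.
\]
Alternate vertices of a shortest path are pairwise non-adjacent, so every vertex is within distance $4K$ of $1$. Thus $A\subset S^{4K}V^{4K}$. Using this twice,
\[
A^2\subset AS^{4K}V^{4K}=S^{4K}AV^{4K}\subset S^{8K}V^{8K}\subset AV^{8K}.
\]
Hence $A^c\subset AV^{8K(c-1)}$, and \eqref{eq:V} gives $|A^c|\le L^{c-1}K|A|\le L^c|A|$.
\end{proof}

\begin{prop}\label{prop:structure}
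For each $K\in\N$ there are $r,k\in\N$ and $n_0\ge8K$ with the following property. If a finite symmetric set $S$ generates $G$ and satisfies \eqref{eq:doubling} with $n\ge n_0$, then $B=S^{2n}$ is an $r$-approximate group. Moreover, there are subgroups $H\lhd\Gamma\le G$ with $H\subset B^4$ and $[G:\Gamma]\le k$ such that $\Gamma/H$ is nilpotent of rank and step at most $k$.
\end{prop}

\begin{proof}
Take $r=L^5$, $k=k(r)$ and $n_0=\max\{8K,k\}$. Lemma \ref{lem:tripling} gives $|S^{5n}|\le r|S^n|$. Lemma \ref{lem:basic}\,\eqref{it:ruzsa}, with $A=S^n$ and $E=S^{4n}$, then shows that $B$ is an $r$-approximate group. Theorem \ref{thm:bgt} supplies $H$ and $\Gamma$. As $S^k\subset B$, Lemma \ref{lem:basic}\,\eqref{it:cosets} gives $[G:\Gamma]\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:powers}]
Round $K$ up to an integer and apply Proposition \ref{prop:structure} in $G=\langle S\rangle$. Since $C^{k+1}(\Gamma)\subset H\subset B^4$, Theorem \ref{thm:powers} gives $M=M(K)$ such that $S^{2nj}$ is an $M$-approximate group for all $j\in\N$.

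If $m\ge2n$, choose $j$ with $2nj\le m\le4nj$. By Lemma \ref{lem:basic}\,\eqref{it:nearby}, $S^m$ is an $M^2$-approximate group, so $|S^{cm}|\le M^{2c}|S^m|$. If $n\le m<2n$, then $|S^{cm}|\le|S^{2cn}|\le L^{2c}|S^m|$ by Lemma \ref{lem:tripling}. We may therefore take $\theta(K)=\max\{L,M\}^2$.
\end{proof}

\section{Universal virtually nilpotent groups}\label{sec:universal}

This section proves Theorem \ref{thm:powers}. We fix $k$ throughout and omit it from the notation.

Given $r\in\N$, let $F$ be the free group on $f_1,\ldots,f_r$, and put $T=\{1,f_1^{\pm1},\ldots,f_r^{\pm1}\}$. There are finitely many subgroups of index at most $k$ in $F$, so their intersection $F_0$ is a normal subgroup of finite index. Put $R=C^{k+1}(F_0)$. The group $F/R$ is virtually nilpotent. Write $T_r$ for the image of $T$ in it, and set
\[
\rho_r(j)=\frac{|T_r^{23j}|}{|T_r^j|}\qquad(j\in\N).
\]
The function $\rho_r$ depends only on $r$ and $k$. The following lemma is the heart of the proof.

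\begin{lemma}[Transfer of coverings]\label{lem:transfer}
If $B$ is an $r$-approximate group satisfying \eqref{eq:hyp}, then $B^{11j}$ is a $\rho_r(j)$-approximate group for every $j\in\N$.
\end{lemma}

\begin{proof}
Take $X$ as in \eqref{eq:X}, and let $\pi:F\to G$ be a homomorphism mapping $\{f_1,\ldots,f_r\}$ onto $X$. Then $X\subset\pi(T)\subset B^3$. The subgroup $\pi^{-1}(\Gamma)$ has index at most $k$, so it contains $F_0$. Hence $\pi(R)\subset C^{k+1}(\Gamma)\subset B^4$.

Apply Lemma \ref{lem:basic}\,\eqref{it:ruzsa} in $F/R$ with $A=T_r^j$ and $E=T_r^{22j}$, and lift to $F$. This gives $Y\subset F$ with $|Y|\le\rho_r(j)$ and $T^{22j}\subset YT^{2j}R$. Therefore
\[
B^{22j}\subset X^{22j}B\subset\pi(YT^{2j}R)B\subset\pi(Y)B^{6j+5}\subset\pi(Y)B^{11j}.\qedhere
\]
\end{proof}

One could stop here. By Bass \cite{bass} and Guivarc'h \cite{guivarch}, $|T_r^j|$ lies between two constant multiples of a power of $j$. So $\rho_r$ is bounded, and Lemma \ref{lem:basic}\,\eqref{it:nearby} fills in the remaining exponents. However, their two-sided estimate is not needed. If Lemma \ref{lem:transfer} is applied twice, the following much easier bound suffices. We recall its proof at the end of the section.

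\begin{lemma}[Wolf \cite{wolf}]\label{lem:wolf}
For each finite symmetric subset $A$ of a virtually nilpotent group $U$ there is $d\in\N$ such that $|A^j|\le j^d$ for all $j\ge2$.
\end{lemma}

The way we combine the two applications is the familiar pigeonhole argument from the theory of Schnirelmann density.

\begin{proof}[Proof of Theorem \ref{thm:powers}]
For each $r\in\N$, let $d$ be the exponent that Lemma \ref{lem:wolf} gives for $T_r$, and put $D(r)=23^{2d}$. For every integer $N\ge0$,
\[
\prod_{a=0}^N\rho_r(23^a)\le\bigl|T_r^{23^{N+1}}\bigr|\le D(r)^{(N+1)/2}.
\]
All $N+1$ factors are at least $1$, so fewer than half of them exceed $D(r)$.

Put $r'=D(r)$ and $r''=D(r')$, and fix $N\ge0$. Applying the previous paragraph to both $r$ and $r'$, we find $a\in\{0,\ldots,N\}$ with
\[
\rho_r(23^a)\le r'\qquad\text{and}\qquad\rho_{r'}(23^{N-a})\le r''.
\]
By Lemma \ref{lem:transfer}, $B^{11\cdot23^a}$ is an $r'$-approximate group. It contains $B$, so it also satisfies \eqref{eq:hyp}. Applying the lemma to it with $j=23^{N-a}$ shows that $B^{121\cdot23^N}$ is an $r''$-approximate group.

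This holds for every $N\ge0$. By Lemma \ref{lem:basic}\,\eqref{it:nearby}, $B^m$ is an $(r'')^{23}$-approximate group when $m\ge121$, and an $r^{121}$-approximate group when $m\le121$.
\end{proof}

It remains to prove Lemma \ref{lem:wolf}. We use Schreier rewriting in the following form. If $Z\ni1$ is a set of right coset representatives for a subgroup $\Gamma$ of a group, and $X$ is any subset of that group, then
\begin{equation}\label{eq:schreier}
X^j\subset E^jZ\quad(j\in\N),\qquad\text{where }E=\Gamma\cap ZXZ^{-1}.
\end{equation}
This follows by induction from $ZX\subset EZ$.

\begin{proof}[Proof of Lemma \ref{lem:wolf}]
By \eqref{eq:schreier} we may pass to a subgroup of finite index and assume that $U$ is nilpotent. We use induction on its step $s$, the case $s=0$ being trivial. Let $W$ be the finite set of commutators $[a_1,\ldots,a_i]$ with $i\ge2$ and all entries in $A$. It contains $1$ and lies in $[U,U]$, which has smaller step. The induction hypothesis for $W\cup W^{-1}$ thus bounds $|W^j|$ by a polynomial in $j$.

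Let $w\in W$ and $u=a_1\cdots a_j\in A^j$. Repeated use of $x^a=x[x,a]$ writes $w^u$ as a product of the commutators $[w,a_{i_1},\ldots,a_{i_l}]$, one for each (possibly empty) sequence $i_1<\cdots<i_l$. Those with $l\ge s$ are trivial, so $w^u\in W^{(j+1)^s}$.

Now order $A$. A word of length $j$ in $A$ can be sorted by at most $j^2$ exchanges of adjacent letters. Since $abu=bau[a,b]^u$, each exchange leaves a factor from $W^{(j+1)^s}$ to the right of the word. There are at most $(j+1)^{|A|}$ sorted words, so
\[
|A^j|\le(j+1)^{|A|}\bigl|W^{(j+1)^{s+2}}\bigr|,
\]
which is bounded by a polynomial in $j$.
\end{proof}

Theorem \ref{thm:main} is now proved.

\section{Finite groups of large diameter}\label{sec:flat}

For Theorem \ref{thm:flat} we follow the outline of \cite[Section 4]{bt}: find a small scale at which doubling holds, and then use multilinearity to write commutators as short words. The decomposition \eqref{eq:E} below replaces the nilprogression used there.

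\begin{proof}[Proof of Theorem \ref{thm:flat}]
Implied constants may depend on $\eps$ and $\beta$. We may assume that $\gamma$ is large in terms of these, since otherwise $H=\Gamma=G$ will do.

Put $\delta=\beta-\frac12$. The interval $[\gamma^{\delta/2},\gamma^\delta]$ contains at least $\frac\delta3\log_2\gamma$ powers of $2$. As $n$ runs over them, the product of the ratios $|S^{2n}|/|S^n|$ is at most $|G|/|S|\le\gamma^{1/\eps}$. So one such $n$ satisfies \eqref{eq:doubling} with $K=\lceil2^{3/(\eps\delta)}\rceil$. By Proposition \ref{prop:structure}, $B=S^{2n}$ is an $O(1)$-approximate group. Let $H_0\lhd\Gamma_0$ and $k=O(1)$ be the subgroups and the integer that the proposition provides.

Let $g_1,\ldots,g_t$, where $t\le k$, represent the left cosets of $\Gamma_0$. The subgroups
\[
\Gamma=\bigcap_ig_i\Gamma_0g_i^{-1}\qquad\text{and}\qquad H_1=\bigcap_ig_iH_0g_i^{-1}\subset B^4
\]
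are normal in $G$, and $[G:\Gamma]\le k!$. The quotient $Q=\Gamma/H_1$ embeds in $(\Gamma_0/H_0)^t$. The latter group is nilpotent of bounded rank and step, so it has a subnormal series of bounded length with cyclic factors. Intersecting with this series shows that $Q$ has rank $O(1)$. Its step is at most $k$.

As $n\ge k!$, Lemma \ref{lem:basic}\,\eqref{it:cosets} gives a set $Z\subset B$ of coset representatives for $\Gamma$ with $1\in Z$. By \eqref{eq:X} and \eqref{eq:schreier} we have $G=B^\gamma\subset X^\gamma B\subset E^\gamma B^2$, where $E\subset\Gamma\cap B^5$ and $|E|=O(1)$. Hence
\begin{equation}\label{eq:E}
\Gamma=E^\gamma(\Gamma\cap B^2).
\end{equation}
Take $O(1)$ elements of $\Gamma$ whose images generate $Q$, factor each according to \eqref{eq:E}, and add the last factors to $E$. This preserves the stated properties of $E$, and ensures that its image generates $Q$.

Fix $2\le i\le k$. The $i$-fold commutator induces a multilinear map from $(Q/[Q,Q])^i$ to the abelian group $C^i(Q)/C^{i+1}(Q)$, and its values generate that group. Expanding in the last $i-1$ variables and collecting in the first, we can write any element of this group as a product of $|E|^{i-1}$ commutators $[g,e_2,\ldots,e_i]$ with $g\in\Gamma$ and $e_2,\ldots,e_i\in E$. Expanding each $g$ by \eqref{eq:E} turns this into a product of $O(1)$ terms
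\[
[y,e_2,\ldots,e_i]^l\qquad\text{with }y\in\Gamma\cap B^5\text{ and }0\le l\le\gamma.
\]
Put $q=\lceil\gamma^{1/2}\rceil$ and write $l=aq+b$ with $0\le a,b\le q$. Modulo $C^{i+1}(Q)$, the displayed term equals
\[
[y^a,e_2^q,e_3,\ldots,e_i]\,[y^b,e_2,e_3,\ldots,e_i],
\]
which is a word of length $O(q)$ in $B$.

Applying this for $i=2,\ldots,k$ in turn shows that $[Q,Q]$ lies in the image of $\Gamma\cap B^{O(q)}$. The subgroup $H=[\Gamma,\Gamma]H_1$ is normal in $G$, and it therefore satisfies
\[
H\subset B^{O(q)}=S^{O(nq)}\subset S^{O(\gamma^\beta)}.
\]
Finally, $\Gamma/H\cong Q/[Q,Q]$ is abelian of rank $O(1)$.
\end{proof}

\end{document}
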